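# A direct proof of the biequivalence between comprehension categories and generalised categories with families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coraglia and Emmenegger proved that comprehension categories and generalised categories with families form biequivalent 2-categories. We give a short, self-contained proof of their theorem at full strength. It uses no comonads, no structure–semantics adjunction and no intermediate 2-category. The two kinds of morphism are linked by one equation, which can be solved for either unknown, and all coherence conditions follow from uniqueness.

## 1. Introduction

Comprehension categories [Jac93] model dependent types by taking context extension as primitive. Categories with families [Dyb] take terms as primitive. Following Fiore and Awodey [Awo], they can be presented as maps of discrete fibrations having a right adjoint. Their non-discrete version is the *generalised category with families* (gcwf) of Coraglia and Di Liberti [CD].

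**Known results.** In the discrete case the two notions agree because terms are sections of display maps, as shown by Hofmann [Hof]. Sattler [Sat] gives an account of this case through comonadicity.

The general result is due to Coraglia and Emmenegger [CE, Theorem 4.1]; see also [Cor]. Their proof composes two biequivalences through a third 2-category, that of Jacobs's weakening and contraction comonads [Jac99]. To obtain the second biequivalence, they extend Street's structure–semantics adjunction [Str] to loose morphisms, lift it to fibrations, and invert its unit. The whole proof takes fifteen auxiliary lemmas, corollaries and theorems. I know of no other route to the general theorem; the recent papers [DEG] and [Gam] refer to [CE] for it.

**What is new.** The contribution is a new proof, consisting of two lemmas, one proposition and a formal conclusion. It assumes only elementary facts about cartesian arrows and adjunctions.

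Every term $a$ of a gcwf determines a section $s_a$ of the display map of its type. The family $s$ has two universal properties.

1. It identifies terms with sections, up to equivalence.
2. It exhibits context extension as an absolute left Kan extension of the fibration of terms along the typing functor.

We let a morphism of gcwfs correspond to a morphism of comprehension categories when the two act in the same way on these sections. This is equation $(*)$ below. The first property solves it for the gcwf morphism, and the second solves it for the morphism of comprehension categories. This argument, Proposition 3, replaces the comparison of comonads with adjunctions and both intermediate biequivalences of [CE].

Lemmas 1 and 2 concern objects only. Their content is known, and they are proved here in full. The gcwf of sections is described in [DEG, §3], and in terms of coalgebras in [CE]. Lemma 2 adapts arguments from [CE, Lemmas 3.16, 4.13 and 4.15], but avoids having to prove that the right adjoint preserves cartesian arrows.

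## 2. Definitions and statement

For an object or arrow $x$ in the total category of a fibration, write $|x|$ for its image in the base. An arrow is *vertical* if its image is an identity. As in [CE], fibrations have chosen cartesian lifts, which morphisms need not preserve. We use the following immediate consequences of the definition of a cartesian arrow.

- Isomorphisms are cartesian. If $g$ is cartesian, then $gf$ is cartesian if and only if $f$ is.
- Cartesian lifts are unique up to vertical isomorphism. A cartesian arrow is invertible if and only if its image is.
- A fully faithful functor over the base reflects cartesian arrows.

Let $p:\mathcal E\to\mathcal B$ and $p':\mathcal E'\to\mathcal B'$ be fibrations. A *morphism of fibrations* $(C,H):p\to p'$ is a pair of functors such that $p'H=Cp$ and $H$ preserves cartesian arrows. A *2-cell* is a pair of natural transformations $\psi:C_1\Rightarrow C_2$ and $\phi:H_1\Rightarrow H_2$ with $p'\phi=\psi p$. In all the 2-categories considered, 2-cells compose componentwise.

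### The 2-category $\mathbf{CompCat}$

A *comprehension category* $X=(p,q,\chi)$ consists of a fibration $p:\mathcal E\to\mathcal B$, a functor $q:\mathcal E\to\mathcal B$, and a natural transformation $\chi:q\Rightarrow p$ whose naturality squares at cartesian arrows are pullbacks. This is the usual functor $\mathcal E\to\mathcal B^{\mathbf 2}$, written in components.

A *(lax) morphism* $m=(C,H,\theta):X\to X'$ is a morphism of fibrations with a natural transformation $\theta:Cq\Rightarrow q'H$ such that
$$\chi'H\circ\theta=C\chi .$$
It is *pseudo* if $\theta$ is invertible. The composite $m'm$ is $(C'C,\ H'H,\ \theta'H\circ C'\theta)$.

A *2-cell* $m_1\Rightarrow m_2$ is a 2-cell of fibrations $(\psi,\phi)$ such that $q'\phi\circ\theta_1=\theta_2\circ\psi q$.

### The 2-category $\mathbf{GCwF}^{\cong}$

A *gcwf* $U$ consists of:

- a fibration of types $p:\mathcal E\to\mathcal B$ and a fibration of terms $\dot p:\mathcal T\to\mathcal B$;
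- a functor $\Sigma:\mathcal T\to\mathcal E$ that preserves cartesian arrows and satisfies $p\Sigma=\dot p$;
- an adjunction $\Sigma\dashv\Delta$ whose unit $\eta$ and counit $\epsilon$ have cartesian components.

We write $f^\sharp=\Delta f\circ\eta_a$ for the transpose of $f:\Sigma a\to A$, and $g^\flat=\epsilon_A\circ\Sigma g$ for that of $g:a\to\Delta A$.

A *(lax) loose morphism* $M=(C,H,\dot H,\zeta):U\to U'$ consists of morphisms of fibrations $(C,H):p\to p'$ and $(C,\dot H):\dot p\to\dot p'$, and a vertical natural isomorphism $\zeta:\Sigma'\dot H\Rightarrow H\Sigma$. It is *pseudo* if its *mate*
$$\mu_A=(H\epsilon_A\circ\zeta_{\Delta A})^\sharp:\ \dot H\Delta A\to\Delta'HA$$
is invertible for every $A$. The composite $M'M$ is $(C'C,\ H'H,\ \dot H'\dot H,\ H'\zeta\circ\zeta'\dot H)$.

A *2-cell* $M_1\Rightarrow M_2$ is a triple $(\psi,\phi,\dot\phi)$ such that $(\psi,\phi)$ and $(\psi,\dot\phi)$ are 2-cells of fibrations and $\zeta_2\circ\Sigma'\dot\phi=\phi\Sigma\circ\zeta_1$.

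Verticality of $\zeta$ is stipulated in the introduction of [CE] and used in its Remark 4.3, although the word is missing from its Definition 3.18. The appendix shows that the theorem would be false without it.

> **Theorem** (Coraglia–Emmenegger). There are strict 2-functors
> $$F:\mathbf{CompCat}\rightleftarrows\mathbf{GCwF}^{\cong}:G$$
> forming an adjoint biequivalence with $GF=\mathrm{Id}$. Its counit is the identity, and its unit is a pseudonatural adjoint equivalence $\kappa:\mathrm{Id}\Rightarrow FG$ with $G\kappa=1_G$ and $\kappa F=1_F$. Both 2-functors commute with forgetting to the fibration of types. The biequivalence restricts to the sub-2-categories with the same objects, the pseudo morphisms, and all 2-cells between them.

## 3. Objects

For a gcwf $U$, define
$$q=\dot p\Delta,\qquad \chi=p\epsilon:\ q\Rightarrow p,\qquad s=\dot p\eta:\ \dot p\Rightarrow q\Sigma. \tag{1}$$
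Projecting a triangle identity and the formulas for transposes to the base gives
$$\chi_{\Sigma a}\circ s_a=1,\qquad |f^\sharp|=qf\circ s_a,\qquad |g^\flat|=\chi_A\circ|g|. \tag{2}$$

For a comprehension category $X$, let $\mathrm{Sec}(X)$ be the category of pairs $(A,t)$ with $A\in\mathcal E$ and $t:|A|\to qA$ a section of $\chi_A$. An arrow $(A,t)\to(B,u)$ is an arrow $f:A\to B$ such that
$$qf\circ t=u\circ|f|.$$
If such an $f$ is invertible in $\mathcal E$, it is invertible in $\mathrm{Sec}(X)$.

**Lemma 1.** *The forgetful functor $\Sigma:\mathrm{Sec}(X)\to\mathcal E$ reflects cartesian arrows and is part of a gcwf $FX$ with fibration of types $p$. Applied to $FX$, the formulas (1) return the original $q$ and $\chi$, and give $s_{(A,t)}=t$.*

*Proof.* Let $f:A\to B$ be cartesian, and let $h:|A|\to qB$ satisfy $\chi_Bh=|f|$. By the pullback property, there is a unique section $t$ of $\chi_A$ with $qf\circ t=h$. We claim that, for every $(D,r)$, the assignment $g\mapsto(fg,|g|)$ is a bijection
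$$\mathrm{Hom}\big((D,r),(A,t)\big)\ \cong\ \big\{(e:D\to B,\ \sigma:|D|\to|A|)\ :\ qe\circ r=h\sigma\big\}. \tag{3}$$

For any $g:D\to A$, the two sides of $qg\circ r=t\circ|g|$ agree after composition with $\chi_A$. So they are equal if and only if they agree after composition with $qf$, that is, if and only if $q(fg)\circ r=h\circ|g|$. Moreover, composing $qe\circ r=h\sigma$ with $\chi_B$ gives $|e|=|f|\sigma$. Since $f$ is cartesian, each pair on the right of (3) is therefore $(fg,|g|)$ for exactly one $g:D\to A$. This proves the claim, which we use twice.

*Cartesian lifts.* Given $(B,u)$ and a cartesian $f:A\to B$, take $h=u\circ|f|$. Then $t$ is the only section making $f$ an arrow $(A,t)\to(B,u)$. The right side of (3) consists of the arrows $e:(D,r)\to(B,u)$ equipped with a factorisation $|e|=|f|\sigma$. So (3) says that $f$ is cartesian in $\mathrm{Sec}(X)$. Hence $p\Sigma$ is a fibration and $\Sigma$ reflects cartesian arrows. Every cartesian arrow of $\mathrm{Sec}(X)$ is one of these lifts up to isomorphism, so $\Sigma$ also preserves them.

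*The right adjoint.* Given $B$, take for $f$ the chosen cartesian lift $\epsilon_B:B^+\to B$ of $\chi_B$, and take $h=1_{qB}$. Call the resulting object $\Delta B=(B^+,\delta_B)$, so that $q\epsilon_B\circ\delta_B=1$. The equation in (3) now reads $\sigma=qe\circ r$. So $g\mapsto\epsilon_Bg$ is a bijection $\mathrm{Hom}((D,r),\Delta B)\cong\mathcal E(D,B)$. Thus $\Sigma\dashv\Delta$ with cartesian counit $\epsilon$ over $\chi$, and $|e^\sharp|=qe\circ r$.

Taking $e=1$ gives $|\eta_{(D,r)}|=r$. For $v:A\to B$, taking $e=v\epsilon_A$ gives $|\Delta v|=qv\circ q\epsilon_A\circ\delta_A=qv$. Finally, $\epsilon_{\Sigma a}\circ\Sigma\eta_a=1$ shows that $\Sigma\eta_a$ is cartesian, hence so is $\eta_a$. ∎

**Lemma 2.** *Let $U$ be a gcwf.*

*(a) The triple $GU=(p,q,\chi)$ given by (1) is a comprehension category.*

*(b) The functor $K:\mathcal T\to\mathrm{Sec}(GU)$, with $Ka=(\Sigma a,s_a)$ and $Kg=\Sigma g$, is fully faithful. Every object of $\mathrm{Sec}(GU)$ is vertically isomorphic to some $Ka$.*

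*In particular, $\Sigma$ is faithful and reflects cartesian arrows.*

*Proof.* We use (2) throughout.

(a) Let $f:A\to B$ be cartesian, and let $k:Z\to|A|$ and $h:Z\to qB$ satisfy $|f|k=\chi_Bh$. Take a cartesian lift $x:b\to\Delta B$ of $h$. Its transpose lies over $|f|k$, so $x^\flat=fg$ for some $g:\Sigma b\to A$ over $k$. Then $l=|g^\sharp|$ satisfies $\chi_Al=k$ and $qf\circ l=|x|=h$.

Suppose that $l'$ satisfies the same two equations, and lift it to $y:a\to\Delta A$. Since $\Delta f\circ y$ lies over $h$, it equals $xj$ for a vertical $j$. Transposing gives $f\circ y^\flat=f\circ g\circ\Sigma j$. Both $y^\flat$ and $g\circ\Sigma j$ lie over $k$, and $f$ is cartesian, so they are equal. Hence $y=g^\sharp j$ and $l'=l$.

(b) The functor $K$ is well defined by naturality of $s$. Let $f:Ka\to Kb$. The equation $\Sigma g=f$ transposes to $\eta_b\circ g=f^\sharp$, and it forces $|g|=|f|$. It has exactly one solution, because $\eta_b$ is cartesian and
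$$|f^\sharp|=qf\circ s_a=s_b\circ|f|=|\eta_b|\circ|f|.$$

Given $(A,t)$, take a cartesian lift $x:a\to\Delta A$ of $t$. Then $x^\flat=\epsilon_A\circ\Sigma x$ is cartesian over $\chi_At=1$, so it is a vertical isomorphism. It is an arrow $Ka\to(A,t)$ because $q(x^\flat)\circ s_a=|x|=t$.

The last assertion holds because $\Sigma$ is $K$ followed by the forgetful functor of Lemma 1. ∎

By Lemma 1, $GFX=X$, and the functor $K$ of the gcwf $FX$ is the identity.

## 4. Morphisms and 2-cells

Lemma 2(b) is the first universal property of $s$. The second is the standard fact that precomposition with $\Delta$ is left adjoint to precomposition with $\Sigma$. For any functors $C:\mathcal B\to\mathcal B'$ and $N:\mathcal E\to\mathcal B'$, it gives a bijection
$$\mathrm{Nat}(Cq,N)\ \cong\ \mathrm{Nat}(C\dot p,N\Sigma),\qquad \theta\mapsto\theta\Sigma\circ Cs, \tag{4}$$
with inverse $\tau\mapsto N\epsilon\circ\tau\Delta$. Indeed, by naturality and the triangle identities, the two round trips give $\theta\circ C\dot p(\Delta\epsilon\circ\eta\Delta)=\theta$ and $N(\epsilon\Sigma\circ\Sigma\eta)\circ\tau=\tau$.

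A morphism $m=(C,H,\theta):X\to X'$ induces a functor
$$m_*:\mathrm{Sec}(X)\to\mathrm{Sec}(X'),\qquad (A,t)\mapsto(HA,\ \theta_A\circ Ct),\qquad f\mapsto Hf.$$
It is well defined on objects because $\chi'H\circ\theta=C\chi$, and on arrows because $\theta$ is natural. The formula shows that $(m'm)_*=m'_*m_*$ and $1_*=1$.

Let $U$ and $U'$ be gcwfs. Consider a loose morphism $M=(C,H,\dot H,\zeta):U\to U'$ and a morphism $m=(C,H,\theta):GU\to GU'$ with the same $C$ and $H$. Say that $M$ **lifts** $m$ if every $\zeta_a$ is an arrow
$$K'\dot Ha\to m_*Ka$$
in $\mathrm{Sec}(GU')$. Since $\zeta$ is vertical, this is the equation
$$\theta\Sigma\circ Cs\ =\ q'\zeta\circ s'\dot H. \tag{$*$}$$

**Proposition 3.**

*(a) Every $M:U\to U'$ lifts exactly one $m$.*

*(b) Every $m:GU\to GU'$ has a lift $M:U\to U'$.*

*(c) If $M_1,M_2:U\to U'$ lift $m_1,m_2$, then forgetting $\dot\phi$ is a bijection from 2-cells $M_1\Rightarrow M_2$ to 2-cells $m_1\Rightarrow m_2$.*

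*(d) If $M$ lifts $m$, then $M$ is pseudo if and only if $m$ is.*

*Proof.* (a) By (4) with $N=q'H$, equation $(*)$ has a unique solution $\theta$. It remains to check that $\chi'H\circ\theta=C\chi$. By (4) with $N=Cp$, it suffices to evaluate at each $\Sigma a$ and precompose with $Cs_a$. The right side then becomes the identity by (2), and the left side becomes
$$\chi'_{H\Sigma a}\circ q'\zeta_a\circ s'_{\dot Ha}=|\zeta_a|\circ\chi'_{\Sigma'\dot Ha}\circ s'_{\dot Ha}=1.$$

(b) For each $a$, Lemma 2(b) provides an object $\dot Ha$ and a vertical isomorphism $\zeta_a:K'\dot Ha\to m_*Ka$. Since $K'$ is fully faithful, $\dot H$ extends uniquely to a functor making $\zeta$ natural. Verticality gives $\dot p'\dot H=C\dot p$. The functor $\dot H$ preserves cartesian arrows because $\Sigma'\dot H\cong H\Sigma$ preserves them and $\Sigma'$ reflects them.

(c) Let $(\psi,\phi):(C_1,H_1)\Rightarrow(C_2,H_2)$ be a 2-cell of fibrations. By (4) and naturality of $\psi$, the equation $q'\phi\circ\theta_1=\theta_2\circ\psi q$ holds if and only if, for all $a$,
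$$q'\phi_{\Sigma a}\circ(\theta_{1,\Sigma a}\circ C_1s_a)=(\theta_{2,\Sigma a}\circ C_2s_a)\circ\psi_{|a|}.$$
As $\psi_{|a|}=|\phi_{\Sigma a}|$, this says that $\phi_{\Sigma a}$ is an arrow $m_{1*}Ka\to m_{2*}Ka$.

The arrows $\zeta_{i,a}:K'\dot H_ia\to m_{i*}Ka$ are isomorphisms and $K'$ is fully faithful. So the condition holds if and only if there is an arrow $\dot\phi_a$, necessarily unique, with
$$\Sigma'\dot\phi_a=\zeta_{2,a}^{-1}\circ\phi_{\Sigma a}\circ\zeta_{1,a}.$$
This is the equation required of a 2-cell $M_1\Rightarrow M_2$. Such a family $\dot\phi$ is natural because $\Sigma'$ is faithful, and it lies over $\psi$ because the $\zeta_i$ are vertical.

(d) Applying the inverse of (4) to $(*)$ and using (2) gives
$$\theta_A=q'(H\epsilon_A\circ\zeta_{\Delta A})\circ s'_{\dot H\Delta A}=|\mu_A|.$$
The arrow $\epsilon'_{HA}\circ\Sigma'\mu_A=H\epsilon_A\circ\zeta_{\Delta A}$ is cartesian. Hence $\Sigma'\mu_A$ is cartesian, and so is $\mu_A$. Therefore $\mu_A$ is invertible if and only if $\theta_A$ is. ∎

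## 5. Proof of the theorem

**The 2-functor $G$.** Let $GM$ be the morphism that $M$ lifts, and let $G(\psi,\phi,\dot\phi)=(\psi,\phi)$. Identities lift identities. If $M$ lifts $m$ and $M'$ lifts $m'$, then $M'M$ lifts $m'm$, because its isomorphism at $a$ is the composite
$$K''\dot H'\dot Ha\xrightarrow{\ \zeta'_{\dot Ha}\ }m'_*K'\dot Ha\xrightarrow{\ m'_*\zeta_a\ }m'_*m_*Ka.$$
So $G$ is a strict 2-functor. By Proposition 3(b) and (c), it is surjective on objects and fully faithful on each hom-category.

**The 2-functor $F$.** For $m=(C,H,\theta)$, put $Fm=(C,H,m_*,1)$. By Lemma 1, $m_*$ preserves cartesian arrows because $H$ does. This assignment preserves identities and composition. Since $K$ is the identity for gcwfs of sections, $Fm$ lifts $m$, that is, $GFm=m$.

For a 2-cell $\alpha:m_1\Rightarrow m_2$, let $F\alpha:Fm_1\Rightarrow Fm_2$ be the unique 2-cell with $GF\alpha=\alpha$. By uniqueness, $F$ preserves identity 2-cells and both compositions. So $F$ is a strict 2-functor and $GF=\mathrm{Id}$. Neither $F$ nor $G$ changes $p$, $(C,H)$ or $(\psi,\phi)$.

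**Canonical 2-cells.** Call a 2-cell *canonical* if $G$ sends it to an identity. Between two parallel morphisms with the same image under $G$, there is exactly one canonical 2-cell. Canonical 2-cells include the identities and are closed under both compositions. Hence they are invertible, and every diagram of canonical 2-cells commutes.

**The unit.** Put
$$\kappa_U=(1,1,K,1):U\to FGU.$$
By Lemma 1, $K$ preserves cartesian arrows because $\Sigma$ does. Equation $(*)$ for $\kappa_U$ and the identity reads $s_a=s_{Ka}$, which also holds by Lemma 1. So $G\kappa_U=1$. Since $GFGU=GU$, Proposition 3(b) gives $\rho_U:FGU\to U$ with $G\rho_U=1$.

For $M:U\to U'$, both $\kappa_{U'}\circ M$ and $FGM\circ\kappa_U$ have image $GM$. Let $\kappa_M$ be the canonical 2-cell between them. The unit and composition axioms for a pseudonatural transformation are diagrams of canonical 2-cells. Naturality in a 2-cell $\alpha$ holds because $G$ sends both sides of the required equation to $G\alpha$. So $\kappa$ is pseudonatural, and the same argument applies to $\rho$.

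The canonical 2-cells $1\Rightarrow\rho_U\kappa_U$ and $\kappa_U\rho_U\Rightarrow1$ form invertible modifications satisfying the triangle identities, since these conditions are again diagrams of canonical 2-cells. Thus $\kappa$ is an adjoint equivalence.

**The triangle identities.** By construction, $G\kappa=1_G$. Each $\kappa_{FX}$ is an identity, and hence so is each canonical 2-cell $\kappa_{Fm}:Fm\Rightarrow Fm$. Thus $\kappa F=1_F$.

We may therefore take the counit and both triangle modifications to be identities. The remaining coherence axioms of an adjoint biequivalence, the swallowtail equations [Gur], then say only that $\kappa_{\kappa_U}:\kappa_U\Rightarrow\kappa_U$ is an identity. This holds because it is canonical.

**Pseudo morphisms.** By Proposition 3(d), $M$ is pseudo exactly when $GM$ is. So $F$ and $G$ preserve pseudo morphisms, and all $\kappa_U$ and $\rho_U$ are pseudo. The whole structure therefore restricts. ∎

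**Remark (comparison of the functors).** The formula $\theta_A=|\mu_A|$ shows that $G$ is the 2-functor of [CE]. Our $F$ is theirs once a coalgebra $A\to A^+$ is identified with the section of $\chi_A$ beneath it.

**Remark (the discrete case).** A fibration is discrete when all its vertical arrows are identities. If $p$ is discrete, so is $\mathrm{Sec}(X)\to\mathcal B$. For discrete gcwfs, $K$ is an isomorphism by Lemma 2(b), and canonical 2-cells are identities because their components are vertical. So $\kappa$ becomes a 2-natural isomorphism. This recovers the 2-equivalence between categories with families and discrete comprehension categories.

## Appendix. Verticality cannot be dropped

This appendix is not needed for the proof. Let $\mathbf L$ be defined like $\mathbf{GCwF}^{\cong}$, but with arbitrary natural isomorphisms $\zeta$.

**Proposition 4.** *There is no biequivalence $\Phi:\mathbf{CompCat}\to\mathbf L$.*

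*Proof.* In either 2-category, let $\mathbf 1$ be the terminal object, all of whose categories are terminal. Let $P$ be the object with terminal base and no types. Then $\mathrm{Hom}(P,Y)$ is isomorphic to the base of $Y$.

Suppose that $\Phi$ exists. Then $\Phi\mathbf 1\simeq\mathbf 1$, and we claim that $\Phi P\simeq P$. There is no morphism $\mathbf 1\to P$, so $\Phi P$ has no terms, and hence, because of $\Delta$, no types. Every $\mathbf{CompCat}(Y,P)$ is empty or terminal, so the base $\mathbf L(P,\Phi P)$ is empty or equivalent to the terminal category. It is not empty, since $P$ is not bi-initial. This proves the claim.

Let $X$ have $p=q$ the identity of the one-object groupoid $\mathbb Z/2$, and $\chi=1$. There is exactly one morphism $\mathbf 1\to X$. So the base of $\Phi X$ is equivalent to $\mathbb Z/2$, and $\mathbf L(\mathbf 1,\Phi X)$ has exactly one isomorphism class. In particular, $\Phi X$ has a term $a$.

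Let $\gamma\ne1$ be an automorphism of $|a|$. Inverting a cartesian lift of $\gamma^{-1}$ gives an isomorphism $\zeta:\Sigma a\to A$ over $\gamma$. Then $(|a|,\Sigma a,a,1)$ and $(|a|,A,a,\zeta)$ are morphisms $\mathbf 1\to\Phi X$ in $\mathbf L$. A 2-cell from the first to the second would give $\gamma\psi=\psi$ in the base, which is impossible in a groupoid. So they are not isomorphic, a contradiction. ∎
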